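\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\ee}{\varepsilon}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\as}{\operatorname{as}}

\begin{document}

\title[Optimal rates for phase retrieval of planar convex bodies]{Optimal rates for phase retrieval of planar convex bodies and for reconstruction from covariograms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bianchi, Gardner, and Kiderlen gave strongly consistent algorithms for recovering a convex body from noisy values of its covariogram, or of the modulus of the Fourier transform of its characteristic function. They left the rate of convergence open. We show that every planar convex body can be recovered from $O(k^2)$ noisy covariogram values, up to translation and reflection, with Hausdorff error $O(k^{-2/5}(\log k)^{1/5})$ almost surely, and we prove a matching minimax lower bound. No regularity of the body is assumed, and the noise need only have bounded variance. For the squared Fourier modulus we find the optimal exponent over the whole range of the sampling parameter. We also obtain stability estimates for the planar Covariogram Problem with best possible exponents: $1/2$ in the supremum norm at every body, and $p/(2p+1)$ in the $L^p$ norm at every body without a center of symmetry.
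\end{abstract}

\maketitle

\section{Introduction}

In a diffraction experiment one records the modulus of a Fourier transform, and the object has to be found without the phase. When the object is a convex body $K$, this {\em Phase Retrieval Problem} has a geometric form. The {\em covariogram} of $K$ is
$$g_K(x)=V\bigl(K\cap(K+x)\bigr),$$
where $V$ denotes volume, and $\widehat{g_K}=|\widehat{1_K}|^2$. Bianchi, Gardner, and Kiderlen \cite{BGK} studied three problems. In each, $K$ is to be approximated, up to translation and reflection in the origin, from finitely many noisy data.

\smallskip
\noindent{\bf Problem 1.} The data are values of $g_K$ on a grid of mesh $1/k$.

\noindent{\bf Problem 2.} The data are values of $|\widehat{1_K}|^2$ at the points $z/k^\gamma$, where $z$ is an integer vector with $\|z\|_\infty\le k$ and $0<\gamma<1$ is fixed.

\noindent{\bf Problem 3.} The data are values of $|\widehat{1_K}|$, taken twice at each of these points.
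\smallskip

Whether exact data determine $K$ is Matheron's {\em Covariogram Problem} \cite{Mat}. In the plane they do. This was shown for polygons by Nagel \cite{Nag}, for $C^2_+$ bodies by Bianchi, Segala, and Vol\v{c}i\v{c} \cite{BSV}, and in general by Averkov and Bianchi \cite{AB}, building on \cite{Bia}. There are counterexamples in dimensions four and higher \cite{Bia}, and a recent preprint of Liu, Lu, Sun, and Yang \cite{LLSY} gives a positive answer in dimension three.

The main results of \cite{BGK}, Theorems 4.10, 8.1, and 9.1 there, concern a body $K_0$ that has its centroid at the origin and is determined by its covariogram. They provide polytopes $P_k$ such that, almost surely,
$$\delta_\pm(K_0,P_k):=\min\{\delta(K_0,P_k),\delta(-K_0,P_k)\}\to0,$$
where $\delta$ is the Hausdorff metric. The complete procedures need bounded fourth or sixth moments of the noise and, in the plane, $\gamma>5/8$. No rate is obtained for $P_k$. The appendix of \cite{BGK} names two obstacles: the lack of an entropy estimate for covariograms, and the lack of stability versions of the uniqueness theorems. Rates are available when support or brightness functions are measured instead \cite{GKM,Gun}, but we know of no published rate for Problems 1--3.

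Here we find the optimal rate in the plane. For Problem~1 we construct polygons $P_k$ such that for {\em every} planar convex body $K_0$, almost surely,
\begin{equation}\label{rate1}
\delta_\pm(K_0,P_k)=O\Bigl(\bigl(k^{-2}\log k\bigr)^{1/5}\Bigr).
\end{equation}
For Problems 2 and 3, with any $0<\gamma<1$ and any small $\kappa>0$, we obtain
\begin{equation}\label{rate2}
\delta_\pm(K_0,P_k)=O\Bigl(\bigl(k^{-2\gamma}\log k\bigr)^{1/5}+k^{\gamma-1+\kappa}\Bigr).
\end{equation}
Only the variances of the errors are assumed bounded. The estimates hold with probability at least $1-k^{-2}$, uniformly on compact classes of nonsymmetric bodies and on compact classes of symmetric bodies. In this form (\ref{rate1}) is optimal, including the logarithm. The same is true of (\ref{rate2}) for Problem~2 when $\gamma<5/7$, and for that problem the exponent $\min\{2\gamma/5,1-\gamma\}$ is optimal for all $\gamma$. Some restriction on uniformity is unavoidable, since on the class of all bodies with area bounded below no method can beat $k^{-1/3}$ in Problem~1.

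The same analysis supplies the missing stability estimates. For every planar convex body $K$, and all convex bodies $L$ in a fixed square with the same centroid $o$,
\begin{equation}\label{half}
\delta_\pm(K,L)\le C(K)\,\|g_K-g_L\|_\infty^{1/2}.
\end{equation}
If $K$ is not centrally symmetric, then also $\delta_\pm(K,L)\le C(K)\|g_K-g_L\|_p^{p/(2p+1)}$ for $1\le p<\infty$. The constants are uniform on the classes just mentioned, and on those classes the exponents cannot be increased.

The starting point, as in \cite{AB}, is Matheron's description of $\nabla g_K$ by parallelograms inscribed in $K$. We first prove that the only infinitesimal deformations of a nonsymmetric body that preserve its covariogram are translations. From this we deduce that if $K$ and $L$ are at a small distance $h$, then $g_K-g_L$ has mean of size at least $ch^2$ on some strip of width comparable to $h$ around a translate of an arc of $\partial K$. Such a strip contains about $hk^2$ grid points, and the balance $h^2=(hk^2)^{-1/2}$ gives the exponent $2/5$. The strips depend on the unknown body, so the algorithm builds them from its current approximation and uses fresh measurements to halve the error repeatedly. No entropy estimate is needed.

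Our results are confined to the plane, and they concern new algorithms, not the least squares algorithms of \cite{BGK}. We have not been able to decide whether the constant in (\ref{half}) can be taken to depend only on a lower bound for the area.

\section{Guide to the paper}

\noindent\S\ref{prelim} fixes notation and collects elementary facts about arcs and chords.

\noindent\S\ref{linear} solves the linearized problem in Theorem~\ref{rigid}.

\noindent\S\ref{averages} proves Theorem~\ref{halving}, the geometric result on which the algorithms rest.

\noindent\S\ref{stability} contains the stability estimates, Theorems~\ref{stabA} and~\ref{stabS}.

\noindent\S\ref{algorithm} states the algorithm for Problem~1 and proves (\ref{rate1}) in Theorem~\ref{main}.

\noindent\S\ref{phase} treats Problems 2 and 3 and proves (\ref{rate2}) in Theorem~\ref{mainPR}.

\noindent\S\ref{lower} establishes optimality in Theorem~\ref{lowerthm}.

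\noindent\S\ref{appendix} comments on a rate stated in \cite{BGK} and on what remains open.

\section{Definitions, notation, and preliminary results}\label{prelim}

\subsection{Basic notation}
We work in $\R^2$ and write $V$ for area, $x\times y=\det(x,y)$, $n(\theta)=(\cos\theta,\sin\theta)$, and $C_0=[-1/2,1/2]^2$. A function of $\theta$ is called {\em linear} if it has the form $\tau\cdot n(\theta)$ with $\tau\in\R^2$. The letters $C$ and $c$ denote positive constants whose values may change. Standard facts about convex bodies can be found in \cite{Sch}.

A convex body is {\em centered} if its centroid is the origin $o$. Let $DK=K+(-K)$ and $\as(K)=V(DK)-4V(K)$. By the Brunn--Minkowski and Rogers--Shephard inequalities, $0\le\as(K)\le2V(K)$, and $\as(K)=0$ exactly when $K$ is centrally symmetric. For $\alpha>0$ put
\begin{align*}
\cA_\alpha&=\{K\subset C_0: K\text{ is a centered convex body},\ \as(K)\ge\alpha\},\\
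\cS_\alpha&=\{K\subset C_0: K\text{ is a convex body},\ K=-K,\ V(K)\ge\alpha\}.
\end{align*}
These classes are compact. Every centered convex body in $C_0$ belongs to one of them.

\subsection{Arcs and chords}
Boundaries are oriented counterclockwise. Normals are outer unit normals and are identified with their angles. A boundary point $p$ is {\em regular} if it has just one normal $n(p)$. Otherwise it is a {\em corner}, and its normals form a closed interval of length less than $\pi$. An {\em edge} is a one-dimensional face. There are only countably many corners and edges.

The {\em vector} of an arc or chord is its terminal point minus its initial point. A nondegenerate closed arc of $\partial K$ is {\em short} if all normals at all its points, endpoints included, lie in an open semicircle. The following facts hold because the length of a chord of given direction is a concave function of its position.

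The vectors of short arcs are exactly the points of $\inte DK\setminus\{o\}$. A short arc is determined by its vector, unless it lies in an edge, along which it may slide. Call $x\in\inte DK\setminus\{o\}$ {\em ordinary} if it is not parallel to an edge. In that case there are exactly two chords with vector $x$. We label their initial points $a=a_K(x)$ and $b=b_K(x)$ so that the inscribed parallelogram $a,\ a+x,\ b+x,\ b$ is counterclockwise. The arcs from $a$ to $a+x$ and from $b+x$ to $b$ are short, and
\begin{equation}\label{arc}
\partial K\cap(K+x)\text{ is the arc from }a+x\text{ to }b+x.
\end{equation}

For $z\ne o$, the set $\partial K\setminus(K+z)$ is connected and contains every point having a normal $n$ with $n\cdot z<0$. It therefore cannot lie within a short arc. Consequently,
\begin{equation}\label{hull}
\text{a translate of $K$ containing the ends of a short arc contains the whole arc.}
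\end{equation}

\subsection{The covariogram}
The function $g_K$ is Lipschitz, with constant at most the diameter of $K$. Differentiating $1_K*1_{-K}$ gives $\nabla g_K(x)=-\int_{\partial K\cap(K+x)}n\,ds$ almost everywhere. By (\ref{arc}), this is Matheron's formula $\nabla g_K(x)\cdot\xi=\xi\times(a-b)$; see \cite{Mat} and \cite[Section~3]{AB}. Thus $e=g_K-g_L$ satisfies
\begin{equation}\label{grad}
\nabla e(x)\cdot\xi=\xi\times\bigl((a_K-a_L)-(b_K-b_L)\bigr)
\end{equation}
for almost all $x\in DK\cap DL$. Directly from the definition,
\begin{equation}\label{diff}
e(x)=\int(1_K-1_L)(y)\bigl(1_K(y-x)+1_L(y+x)\bigr)\,dy.
\end{equation}
Finally, $g_K\ge\ee$ on $\bigl(1-\sqrt{\ee/V(K)}\bigr)DK$ when $0<\ee<V(K)$, by \cite[Lemma~6.3]{BGK}. So for $K,L\subset2C_0$ with areas bounded below,
\begin{equation}\label{DK}
\delta(DK,DL)\le C\|g_K-g_L\|_\infty^{1/2}.
\end{equation}

\section{The linearized covariogram problem}\label{linear}

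The first lemma is related to the characterization of smooth, strictly convex, symmetric bodies by their inscribed parallelograms in \cite[Section~4]{AB}.

\begin{lem}\label{generic}
Let $K$ be a convex body that is not centrally symmetric. Every $p\in\partial K$ is a vertex of a nondegenerate inscribed parallelogram whose other three vertices are regular and have pairwise nonparallel tangents.
\end{lem}

\begin{proof}
Take $p=o$. Let $\Gamma$ be the open arc of those $z\in\partial K$ for which the open segment $(o,z)$ lies in $\inte K$. For regular $z\in\Gamma$, let $T_z$ be the tangent at $z$. Call $q\in\partial K$ a {\em $z$-point} if $r=z-q\in\partial K$ and $q$ lies strictly between $T_z$ and its parallel through $o$. Then $r$ is also a $z$-point, and $o,q,z,r$ is a nondegenerate parallelogram. The parallels to $T_z$ through $q$ and $r$ meet $(o,z)$, so they do not support $K$.

By this transversality, for $\tilde q\in\partial K$ near $q$ the curves $\partial K$ and $\partial K+\tilde q$ meet near $z$ in a single point $\zeta(\tilde q)$, and $\zeta$ is Lipschitz. The graphs of countably many such functions cover all the pairs $(q,z)$. If $q$ and $r$ are regular with parallel tangents, then $(\zeta(\tilde q)-z)\cdot n(q)=o(|\tilde q-q|)$. As $T_z$ is not parallel to these tangents, $\zeta$ has derivative zero at $q$. The values of our countably many functions at corners and at critical points form a set of length zero. Hence it suffices to show that the $z$ admitting a $z$-point do not form a null set.

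Suppose they do. Let $z\in\Gamma$ be regular, not an endpoint of an edge, and without $z$-points. Choose linear coordinates $(s,y)$ with $z=(1,0)$ and $T_z$ vertical. Let the part of $K$ over $[0,1]$ be given by $f^-(s)\le y\le f^+(s)$. Then $\psi(s)=f^-(s)+f^+(1-s)$ has no zero in $(0,1)$. Reversing the $y$-axis if necessary, we may assume it is positive there.

If $K$ had a point with $s<0$ and $y<0$, then $f^-(0)<0$, and $f^+(0)=0$ because $o\in\partial K$. The inequalities $\psi(1)\ge0$ and $\psi(0)\ge0$ would give $f^-(1)=0<f^+(1)$, making $z$ an endpoint of an edge. So the part of $K$ below $[o,z]$ lies over $[0,1]$. Since $\psi>0$, its reflection in $z/2$ lies in the part above.

Thus, for a dense set of $z\in\Gamma$, reflection in $z/2$ maps one of the two pieces cut from $K$ by $[o,z]$ into the other. This persists in the limit at the point $z\in\Gamma$ for which the pieces have equal area. Then $K$ is centrally symmetric, a contradiction.
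\end{proof}

\begin{thm}\label{rigid}
Let $K$ be a convex body that is not centrally symmetric. Let $\varphi$ be a bounded continuous function on the regular points of $\partial K$, with one-sided limits at each corner. If
\begin{equation}\label{lin}
\int_{\partial K}\varphi(y)\bigl(1_K(y-x)+1_K(y+x)\bigr)\,ds(y)=0
\end{equation}
for almost all $x$, then $\varphi(y)=\tau\cdot n(y)$ for some $\tau\in\R^2$.
\end{thm}

\begin{proof}
By continuity, (\ref{lin}) holds for all ordinary $x$. Letting $x\to o$ gives $\int_{\partial K}\varphi\,ds=0$, so $\varphi$ has a primitive $\Phi$ on $\partial K$. By (\ref{arc}),
\begin{equation}\label{four}
\Phi(a)+\Phi(b+x)=\Phi(a+x)+\Phi(b).
\end{equation}
This extends to limits of inscribed parallelograms with an ordinary side, which covers all those used in Step~1.

\smallskip
{\em Step 1: $\varphi$ is constant on each edge $E$.}
Write $K=\{(s,y):0\le s\le\ell,\ f^-(s)\le y\le f^+(s)\}$ with $E\subset\{s=0\}$, and let $E^*$ be the face in $\{s=\ell\}$.

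Suppose $E^*$ is a point. For each small $t>0$ there is a vertical chord of length $t$ near $E^*$. It forms an inscribed parallelogram with any subsegment of $E$ of length $t$. Sliding that subsegment and differentiating (\ref{four}), we get $\varphi(0,y)=\varphi(0,y+t)$, as required.

Suppose $E^*$ is an edge. The function $\psi(s)=f^-(s)+f^+(\ell-s)$ is not constant, since $K$ is not symmetric. Let $(0,y)$ and $(\ell,y')$ be relatively interior to $E$ and $E^*$, with $y+y'=\psi(s)$ for some $0<s<\ell$. They form an inscribed parallelogram with $(s,f^-(s))$ and $(\ell-s,f^+(\ell-s))$. Varying $y$ with $s$ fixed, we obtain from (\ref{four}) that $\varphi(0,y)=-\varphi(\ell,y')$. For given $y$, the open interval $(y+f^-(\ell),y+f^+(\ell))$ begins below $\psi(\ell)$ and ends above $\psi(0)$. So it meets the interior of the range of $\psi$. A single $y'$ therefore serves for all points near $y$, and $\varphi$ is locally constant on $E$.

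\smallskip
{\em Step 2: Passage to normals.}
By Step~1, we may define $u(\theta)=\varphi(y)$ when $y$ is regular with normal $\theta$. On the interval of normals at a corner, let $u$ be the linear function matching the two one-sided limits of $\varphi$. Then $u$ is continuous on the circle.

Let $\Gamma_K(x)$ denote a short arc of $K$ with vector $x$. After reflecting the arc from $b+x$ to $b$, we can write (\ref{four}) as
$$\int_{\Gamma_K(x)}u(\theta)\,ds=-\int_{\Gamma_{-K}(x)}u(\theta+\pi)\,ds,$$
where $\theta$ is the normal along the arc. Put $x=t\,n(\theta_0+\pi/2)$, in a direction not parallel to an edge, and let $t\to0+$. Each arc has length $O(t)$, has $\int n\,ds=t\,n(\theta_0)$, and shrinks to a point on whose normals the integrand is linear. Dividing by $t$ gives $u(\theta_0)=-u(\theta_0+\pi)$. Hence $u$ is odd. For any $\tau$, the function $w=u-\tau\cdot n$ is odd and satisfies
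\begin{equation}\label{U}
U(x):=\int_{\Gamma_K(x)}w\,ds=\int_{\Gamma_{-K}(x)}w\,ds.
\end{equation}
By continuity this holds for all $x\in\inte DK\setminus\{o\}$. Note that $w$ is linear on the normals at each corner of $K$ and of $-K$.

Let $\mu$ and $\nu$ be the surface area measures of $K$ and $-K$. By Fubini's theorem, for almost every $\tau$ the zero set of $w$ is $(\mu+\nu)$-null and contains no extreme normal at a corner of $K$ or $-K$. Call such $\tau$ {\em good}.

\smallskip
{\em Step 3: If $\tau$ is good and $I=(\theta_1,\theta_2)$ is a component of $\{w\ne0\}$ of length less than $\pi$, then}
\begin{equation}\label{lens}
\int_In\,d\mu=\int_In\,d\nu.
\end{equation}
We may assume $w>0$ on $I$. The face of $K$ with normal $\theta_i$ is a point $p_i$. Either $p_i$ is regular, or $\theta_i$ is interior to its interval of normals. We have $p_1\ne p_2$, since otherwise $w$ would be linear on $I$ and vanish at both ends. If $p_i$ is a corner, then $w<0$ at those of its normals that lie outside $\overline I$.

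Let $\Gamma$ be the arc from $p_1$ to $p_2$, with vector $x$, and let $[\beta_1,\beta_2]$ be its set of normals. We claim that $\Gamma$ is short. We have $w\le0$ on $[\theta_2,\beta_2]$, with equality only at $\theta_2$. We also have $w\ge0$ on $[\beta_1+\pi,\theta_1+\pi]$, with equality only at $\theta_1+\pi$. Since $\theta_2<\theta_1+\pi$, these intervals are disjoint and $\beta_2<\beta_1+\pi$, proving the claim. In the same way $I$ defines a short arc $\Gamma^*$ of $-K$, with vector $x^*$ say. Assertion (\ref{lens}) says that $x=x^*$.

For small $\xi$, the arc $\Gamma_K(x+\xi)$ arises from $\Gamma$ by small changes at the ends. Removing a piece does not increase the integral of $w$, and neither does adding a piece at a corner. At a regular end, the tangent is not parallel to any supporting line at the other end. A piece added there thus has length $O(|\xi|)$, and $w=o(1)$ on it. Therefore
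\begin{equation}\label{stat}
U(x+\xi)\le U(x)+o(|\xi|).
\end{equation}

Now consider $\Gamma'=\Gamma_{-K}(x)$. Let $q'$ be its terminal point and $\theta'$ the last normal at $q'$. Prolonging $\Gamma'$ slightly and using (\ref{U}) and (\ref{stat}), we find $w(\theta')\le0$. The outer normal of the chord $x$ lies in $I$ and is a normal of $\Gamma'$, so $\theta'\ge\theta_2$. The same argument at the initial point shows that $\Gamma'\supset\Gamma^*$.

Let $Z'$ and $Z^*$ be the sets of $z$ for which $-K+z$ contains the ends of $\Gamma'$ and of $\Gamma^*$, respectively. They are convex bodies of areas $g_K(x)$ and $g_K(x^*)$, and $Z'\subset Z^*$ by (\ref{hull}). Thus $g_K(x)\le g_K(x^*)$. Interchanging $K$ and $-K$ gives the reverse inequality, so $Z'=Z^*$.

Suppose $q'$ is not the terminal point $q^*$ of $\Gamma^*$. Then $\theta'$ is not a normal at $q^*$. Indeed, otherwise $[q^*,q']$ would lie in an edge with normal $\theta'$. Goodness would give $w(\theta')<0$, and shortening $\Gamma'$ would violate (\ref{stat}). As $\Gamma'$ is short, there is therefore a $z$ with $z\cdot n(\theta')<0$ and $z\cdot n>0$ for all normals $n$ of $\Gamma^*$. Small positive multiples of $z$ lie in $Z^*\setminus Z'$, which is impossible. The initial points agree for the same reason, so $x=x^*$.

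\smallskip
{\em Step 4: Conclusion.}
Let $\Theta$ be the set of angles that are not atoms of $\mu+\nu$, and let $F(\theta)$, $\theta\in\Theta$, be a primitive of $n\,d(\mu-\nu)$. It is continuous on $\Theta$. It has period $\pi$, because $\nu$ is the reflection of $\mu$ and $\int n\,d\mu=o$. If $\tau$ is good, then $F$ takes equal values at any two zeros of $w$ less than $\pi$ apart. Indeed, the interval between them is the union of a null set and intervals to which (\ref{lens}) applies.

Let $\theta,\tilde\theta\in\Theta$ be distinct modulo $\pi$. Choose $\tau_0$ so that $w_0=u-\tau_0\cdot n$ vanishes at both. We claim that
\begin{equation}\label{alt}
F(\theta)=F(\tilde\theta),\quad\text{or else}\quad w_0=0\text{ near both $\theta$ and $\tilde\theta$}.
\end{equation}
Suppose $w_0$ does not vanish identically near $\tilde\theta$, say, and take small open intervals $J\ni\theta$ and $\tilde J\ni\tilde\theta$. By perturbing $\tau_0$ we can prescribe small values of $w(\theta)$ and $w(\tilde\theta)$ independently. Give $w(\tilde\theta)$ the sign opposite to a nonzero value of $w_0$ in $\tilde J$. Do likewise at $\theta$ if $w_0\not\equiv0$ on $J$. If $w_0\equiv0$ on $J$, take $w(\theta)=0$, so that $w$ is a nonzero linear function on $J$. In either case $w$ takes both signs on each of $J$ and $\tilde J$. This is an open condition on $\tau$, so it holds for a good $\tau$. Then $F$ takes the same value at a point of $J$ and at a point of $\tilde J$. Shrinking the intervals proves (\ref{alt}).

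Since $K$ is not symmetric, $\mu\ne\nu$, so $F(\theta)\ne F(\tilde\theta)$ for some $\theta,\tilde\theta\in\Theta$. By (\ref{alt}), $u=\tau_0\cdot n$ near both. At any other point of $\Theta$, the value of $F$ differs from one of these two values. So $u$ agrees with the same linear function near that point. As $\Theta$ is dense, $u=\tau_0\cdot n$.
\end{proof}

\section{Averaging the covariogram along arcs}\label{averages}

Fix a smooth even function $\beta\ge0$ with integral $1$ and support in the unit disc, and put $\beta_\rho(x)=\rho^{-2}\beta(x/\rho)$. For a centered convex body $M$, let $m(\omega)$ be the boundary point with polar angle $\omega$. Given $h>0$ and a positive integer $N$, divide $[0,2\pi]$ into $N$ equal intervals. Let $\cT(M,h,N)$ consist of the {\em test functions}
\begin{equation}\label{test}
\chi(x)=\frac1{|J|}\int_J\beta_{h/N}\bigl(x-m(\omega)+z\bigr)\,d\omega,
\end{equation}
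where $J$ is one of these intervals and $z\in\R^2$. For fixed $x$, the integrand vanishes outside a set of measure $O(h/N)$. Therefore
\begin{equation}\label{testnorm}
\|\chi\|_1=1\quad\text{and}\quad\|\chi\|_\infty\le C/h,
\end{equation}
where $C$ depends only on $N$ and the radius of a disc about $o$ contained in $M$. Define
$$|e|_{M,h,N}=\sup\Bigl\{\Bigl|\int e\chi\Bigr|:\chi\in\cT(M,h,N)\Bigr\}.$$

The next two lemmas share the following setting. We have $h_j\to0$, $N_j\to\infty$, and centered convex bodies $K_j$, $L_j$, $M_j$. The $K_j$ converge to a convex body $K$, and $L_j$ and $M_j$ are within distance $3h_j$ of $K_j$. The functions $e_j=g_{K_j}-g_{L_j}$ satisfy
\begin{equation}\label{small}
|e_j|_{M_j,h_j,N_j}=o(h_j^2).
\end{equation}
Moreover, one of the following holds:

(A) $K$ is not centrally symmetric;

(S) $K_j=-K_j$ and $L_j=-L_j$ for all $j$.

\noindent We say that $(L_j)$ {\em follows} $(K_j)$ if $\operatorname{dist}(p_j,\partial L_j)=o(h_j)$ whenever the points $p_j\in\partial K_j$ converge to a regular point of $\partial K$.

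Fix an interval $J$, a vector $\xi$, and points $z_j$. Let $J_j$ be the union of the intervals of the $j$th partition contained in $J$, and let $m_j$ parametrize $\partial M_j$ as above. Consider the random point
\begin{equation}\label{random}
x=m_j(\omega)-z_j+th_j\xi+y,
\end{equation}
where $\omega$, $t$, and $y$ are independent, $\omega$ is uniform in $J_j$, $t$ is uniform in $[0,1]$, and $y$ has density $\beta_{h_j/N_j}$. Its distribution is absolutely continuous. Integrating first in $t$ and using (\ref{small}), we get
\begin{equation}\label{mean}
E\bigl(\nabla e_j(x)\cdot\xi\bigr)=o(h_j).
\end{equation}

\begin{lem}\label{regular}
In this setting, $(L_j)$ follows $(K_j)$.
\end{lem}

\begin{proof}
For $y\in\partial K_j$, let $h_j\varphi_j(y)$ be the signed distance from $y$ to $\partial L_j$, positive outside $L_j$. Then $|\varphi_j|\le3$. Call a convergent sequence $p_j\in\partial K_j$ {\em flat with normal $n$} if, for every $R$, the normals of $K_j$ at points within $Rh_j$ of $p_j$ tend uniformly to $n$. Every sequence converging to a regular point is flat. For a flat sequence, $(K_j-p_j)/h_j$ converges to a half-plane. Every limit of $(L_j-p_j)/h_j$ is convex and at bounded distance from it, and so is a parallel half-plane.

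Let $(p_j)$ be flat with normal $n$. Let $q_j\in\partial K_j$ converge to a point $q$ with no normal parallel to $n$, and let $x_j=q_j-p_j+O(h_j)$. The curves $\partial K_j$ and $\partial K_j-x_j$ cross transversally within $O(h_j)$ of $p_j$, and the same is true for $L_j$. The crossing points are initial points of chords with vector $x_j$. If $h_j\tau_j$ is the first crossing point minus the second, then $\tau_j$ is bounded and
\begin{equation}\label{shift}
\tau_j\cdot n=\varphi_j(p_j)+o(1).
\end{equation}
If $q$ is regular, then looking at the terminal points gives also $\tau_j\cdot n(q)=\varphi_j(q_j)+o(1)$.

Assume (S), and let $p_j$ tend to a regular point with normal $n$. Choose a regular point $q$ whose normal is not parallel to $n$, and a small interval $J$ about its polar angle. Take $z_j=p_j$ and a unit vector $\xi\perp n$. For $o$-symmetric bodies $b=-a-x$, so (\ref{grad}) and (\ref{shift}) give $\nabla e_j(x)\cdot\xi=\pm2h_j(\varphi_j(p_j)+o(1))$, with a fixed sign. By (\ref{mean}), $\varphi_j(p_j)\to0$.

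Now assume (A). It is enough to prove the conclusion along a subsequence of any given subsequence. So we may assume that the $\varphi_j$, as functions of the polar angle, converge weak$^*$ in $L^\infty$. We claim that for a flat sequence $p_j\to p$ with normal $n$, the values $\varphi_j(p_j)$ have a limit $\Lambda(p,n)$ that depends only on $p$ and $n$.

Let $p,q,p',r$ be consecutive vertices of a parallelogram from Lemma~\ref{generic}, labeled so that $n(q)$ is not parallel to $n$. Since $r$ and $p'$ have nonparallel tangents, $q-p=p'-r$ lies in $\inte DK$. Let $J$ be a small interval about the polar angle of $q$. For $\omega\in J$ and large $j$, there is a unique chord of $K_j$ near $[r,p']$ with vector $m_j(\omega)-p_j$. Denote its ends by $r_j(\omega)$ and $p_j'(\omega)$. They converge to points $r(\omega),p'(\omega)\in\partial K$ that do not depend on the sequence $(p_j)$.

We have $dp_j'-dr_j=dm_j$, and the three tangent directions involved are uniformly separated. Hence $r_j$ and $p_j'$ are uniformly bi-Lipschitz. Their derivatives are continuous functions of the three tangents and of $m_j(\omega)$, and so converge wherever the three limit points are regular. This excludes only countably many $\omega$. For the remaining $\omega$, write
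$$n=c_1(\omega)\,n(r(\omega))+c_2(\omega)\,n(p'(\omega)).$$
The functions $c_1$ and $c_2$ are bounded and almost everywhere continuous.

Use (\ref{mean}) with $z_j=p_j$ and a unit vector $\xi\perp n$. In each of $K_j$ and $L_j$, one chord with vector $x$ starts near $p_j$ and the other near $r_j(\omega)$. Apply (\ref{shift}) to both chords and substitute in (\ref{grad}). Bounded convergence yields
$$\varphi_j(p_j)=\frac1{|J|}\int_J\Bigl(c_1(\omega)\varphi_j(r_j(\omega))+c_2(\omega)\varphi_j(p_j'(\omega))\Bigr)d\omega+o(1).$$
Change variables to the polar angles of $r_j(\omega)$ and $p'_j(\omega)$. The right side becomes the integral of $\varphi_j$ against weights that converge boundedly almost everywhere. The claim follows from weak$^*$ convergence. The argument applies equally to flat sequences defined only along a subsequence.

For regular $p$ put $\varphi(p)=\Lambda(p,n(p))$. Suppose that regular points $p^i$ tend to $p$ and that $n(p^i)\to n$. A diagonal choice gives a flat sequence $p_{j_i}\to p$ with normal $n$ and $\varphi_{j_i}(p_{j_i})-\varphi(p^i)\to0$. Thus $\varphi(p^i)\to\Lambda(p,n)$. So $\varphi$ is continuous and has one-sided limits at the corners.

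Integration in polar coordinates shows that $(1_{K_j}-1_{L_j})/h_j$ converges weakly to the measure $\varphi\,ds$ on $\partial K$. By (\ref{diff}), the functions $e_j/h_j$ are uniformly bounded and converge as distributions to the left side of (\ref{lin}). By (\ref{small}), their convolutions with probability densities whose supports shrink to a point tend uniformly to zero. Hence (\ref{lin}) holds, and Theorem~\ref{rigid} gives $\varphi=\tau\cdot n$. Since $K_j$ and $L_j$ are centered,
$$o=\int_{\partial K}y\,\varphi(y)\,ds(y)=V(K)\tau.$$
Therefore $\varphi=0$.
\end{proof}

\begin{lem}\label{corner}
If in addition $(M_j)$ follows $(K_j)$, then $\delta(K_j,L_j)=o(h_j)$.
\end{lem}

\begin{proof}
By Lemma~\ref{regular}, for each $\ee>0$ every regular point of $\partial K$ has a neighborhood in which $\partial K_j$, $\partial L_j$, and $\partial M_j$ are eventually within $\ee h_j$ of one another. Suppose the conclusion fails. Pass to a subsequence, and interchange $K_j$ and $L_j$ if necessary, so that $K_j$ has a point at distance at least $ch_j$ from $L_j$. As $K_j$ contains a fixed disc, $K_j\setminus L_j$ contains a disc with center $z_j$ and radius $4\eta h_j$, where $\eta>0$ is fixed. We may assume that $z_j\to p\in\partial K$.

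In case (A), let $p,q,p',r$ be a parallelogram from Lemma~\ref{generic}, labeled counterclockwise. In case (S), let $q$ be a regular point shortly after $p$, such that $-n(q)$ is not a normal at $p$. In both cases $q-p\in\inte DK$. Let $H$ be the face of $K$ with normal $n(q)$, and let $v$ be the unit tangent at $q$.

Take $\ee$ much smaller than $\eta$, a sufficiently small interval $J$ about the polar angle of $q$, and $j$ large. Let $x$ be a point (\ref{random}) with $\xi=\eta\,n(q)$ that is ordinary for both bodies. Write $a_K,b_K,a_L,b_L$ for the corresponding points of $K_j$ and $L_j$. Since $x$ is close to $q-p$, the points $a_K+x$ and $a_L+x$ are close to $H$. The points $b_K+x$ and $b_L+x$ stay away from $H$. Indeed, they are close to $p'$ in case (A), and to $\{-p\}\cup(-H)$ in case (S).

Choose $y_K\in\partial K_j$ and $y_L\in\partial L_j$ within $\ee h_j$ of $m_j(\omega)$. We have $|m_j(\omega)-x-z_j|\le2\eta h_j$. So all points within $\eta h_j$ of $y_K$ belong to $K_j+x$, whereas $y_L\notin L_j+x$. By (\ref{arc}), $a_K+x$ precedes $y_K$ on $\partial K_j$ by at least $\eta h_j$, and $a_L+x$ comes after $y_L$ on $\partial L_j$. Near $q$ both boundaries run almost in the direction $v$, and $H$ is a point or a segment parallel to $v$. It follows that
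$$(a_L-a_K)\cdot v\ge\eta h_j/2.$$
In case (A), the two boundaries are within $\ee h_j$ near $r$ and $p'$, where the tangents are not parallel. Hence $|b_K-b_L|\le C\ee h_j$. In case (S), $b_K-b_L=-(a_K-a_L)$. Since $n(q)\times y=y\cdot v$ for all $y$, formula (\ref{grad}) gives in both cases
$$\nabla e_j(x)\cdot n(q)\le-\eta h_j/4.$$
This contradicts (\ref{mean}).
\end{proof}

\begin{thm}\label{halving}
Let $\cF$ be $\cA_\alpha$ or $\cS_\alpha$. The following holds for all sufficiently large $N$. Let $K\in\cF$ and $0<h\le1/N$. Let $L$, $M$, and $M'$ be centered convex bodies within distance $3h$ of $K$, assumed $o$-symmetric if $\cF=\cS_\alpha$. If
$$|g_K-g_{M'}|_{M,h,N}\le h^2/N\quad\text{and}\quad|g_K-g_L|_{M',h,N}\le h^2/N,$$
then $\delta(K,L)\le h/2$.
\end{thm}

\begin{proof}
Otherwise there are counterexamples with $N_j\to\infty$. By compactness we may assume that $K_j$ converges in $\cF$. Lemma~\ref{regular}, applied to $K_j,M_j',M_j$, shows that $(M_j')$ follows $(K_j)$. Lemma~\ref{corner}, applied to $K_j,L_j,M_j'$, then gives $\delta(K_j,L_j)=o(h_j)$, a contradiction.
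\end{proof}

We fix such an $N=N(\cF)$. We take it so large that all convex bodies within $3/N$ of $\cF$ lie in $2C_0$ and contain a common disc about $o$.

\section{Stability in the covariogram problem}\label{stability}

\begin{thm}\label{stabA}
Let $1\le p\le\infty$ and let $L\subset2C_0$ be a centered convex body. Suppose that $K\in\cA_\alpha$, or that $K\in\cS_\alpha$ and $L=-L$. Then
$$\delta_\pm(K,L)\le C(\alpha)\,\|g_K-g_L\|_p^{1/(2+1/p)}.$$
\end{thm}

\begin{proof}
Replacing $L$ by $-L$ if necessary, let $h=\delta(K,L)=\delta_\pm(K,L)>0$. If $h\le1/N$, apply Theorem~\ref{halving} with $M=M'=K$. Together with H\"older's inequality and (\ref{testnorm}), it gives
$$h^2/N<|g_K-g_L|_{K,h,N}\le Ch^{-1/p}\|g_K-g_L\|_p.$$
For $h>1/N$ we use the theorem of Averkov and Bianchi \cite[Theorem~1.1]{AB}: planar convex bodies with equal covariograms agree up to translation and reflection. By compactness, $\|g_K-g_L\|_1$ is then bounded below. (A limit of bodies $L$ with empty interior has covariogram zero.)
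\end{proof}

To obtain (\ref{half}) for every $K$, it remains to compare a symmetric body with an arbitrary one. We use triangles inscribed in a body and in its reflection, a device akin to the symmetric hexagons of \cite[Section~5]{AB}. The next theorem is not needed for the algorithms.

\begin{thm}\label{stabS}
If $K\in\cS_\alpha$ and $L\subset2C_0$ is a centered convex body, then
$$\delta(K,L)\le C(\alpha)\,\|g_K-g_L\|_\infty^{1/2}.$$
\end{thm}

\begin{proof}
We may assume that $\ee=\|g_K-g_L\|_\infty$ is small. By approximation, we may also assume that both bodies are smooth and strictly convex. Let $\lambda\le1$ be the largest number such that $L$ contains a translate of $-\lambda L$. Translate $L$ so that $-\lambda L\subset L$. Then $(1+\lambda)L\subset DL\subset(1+1/\lambda)L$. It suffices to prove $1-\lambda\le C\sqrt\ee$. Indeed, (\ref{DK}) then puts a translate of $L$ within $C\sqrt\ee$ of $K$, and comparing centroids finishes the proof.

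Suppose $\lambda<1$. By maximality, $o$ lies in the convex hull of the normals at the points where $-\lambda L$ touches $\partial L$. No two of these normals are opposite, since $\lambda<1$. So there are counterclockwise points $v_1,v_2,v_3\in\partial L$, with normal vectors $n_i$, such that $-\lambda v_i\in\partial L$ has normal vector $-n_i$ and $\sum c_in_i=o$ with all $c_i>0$. Scale the $n_i$ so that $n_i\cdot v_i=1$. Let $T$ be the triangle $v_1v_2v_3$, and put $x_i=v_{i+1}-v_i$, with indices modulo $3$.

The triangle $(1+\lambda)T/2$ is inscribed in $DL/2$ with the same normals. It is therefore a largest positive homothet of $T$ in that body. Let $t$ be the largest number such that $K$ contains a translate of $tT$. By (\ref{DK}), $|t-(1+\lambda)/2|\le C\sqrt\ee$. Hence we may assume that $\lambda<t$ and $1-t\ge(1-\lambda)/4$.

For a smooth strictly convex body $M$ and $x\in\inte DM\setminus\{o\}$, put
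$$S_M(x)=\text{(area between $\Gamma_M(x)$ and its chord)}+a_M(x)\times x.$$
Integration over the chords parallel to $x$ shows that $V(M)-g_M(x)$ is the area of the parallelogram $a,a+x,b+x,b$ plus the areas of the two caps on its sides parallel to $x$. That is, $V(M)-g_M=S_M+S_{-M}$. Moreover, $\frac d{ds}S_M(sx)=a_M(sx)\times x$, which decreases in $s$. Thus
$$\Delta_M(s)=V(M)+s^2V(T)-\sum_iS_M(sx_i)$$
is convex in $s$ and unchanged by translating $M$. If $sT$ is inscribed in $M$ and cuts off three short arcs, then $\Delta_M(s)=\Delta_M'(s)=0$, because $\sum v_i\times x_i=2V(T)$. Put
$$\Psi(M)=\Delta_M(t)+\Delta_{-M}(t)=\sum_ig_M(tx_i)-g_M(o)+2t^2V(T).$$
We shall prove that $\Psi(L)\ge(1-t)^2V(L)$ and $\Psi(K)\le0$. Since $\Psi(L)-\Psi(K)\le4\ee$, this will finish the proof.

As $\lambda T$ is inscribed in $-L$ with short arcs, convexity gives $\Delta_{-L}(t)\ge0$. Next consider $Z=\bigcap_i(L-tv_i)$, which contains $(1-t)L$. We check that none of the three translates is redundant. On $L$ we have $n_i\cdot y\ge-\lambda$, with equality only at $-\lambda v_i$. Taking inner products of $\sum c_in_i=o$ with $v_1+v_2$ and with $v_3$, we get
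$$-c_3\,n_3\cdot(v_1+v_2)\ge(1-\lambda)(c_1+c_2)\quad\text{and}\quad c_3<\lambda(c_1+c_2).$$
So $-\lambda n_3\cdot(v_1+v_2)>1-\lambda$. Write $t=1-\theta+\theta\lambda$ and $z=-\theta\lambda(v_1+v_2)$. Then $z+tv_1=(1-\theta)v_1+\theta(-\lambda v_2)\in L$, and likewise $z+tv_2\in L$. However, $n_3\cdot(z+tv_3)>1$. The other indices are treated in the same way.

A normal of $L-tv_i$ at a point of $\partial Z$ is a normal of $T$ at $v_i$. Hence $\partial Z$ consists of three consecutive arcs, one from each translate. Let $z_i$ be the point where arcs $i$ and $i+1$ meet. Then $\partial L$ is made up of translates of these three arcs and the three short arcs from $z_i+tv_i$ to $z_i+tv_{i+1}$. Also,
$$S_L(tx_i)=\tfrac12\int_{\Gamma_L(tx_i)}y\times dy+\tfrac12(z_i+tv_i)\times(z_i+tv_{i+1}).$$
Summing and using Green's formula for $V(L)$ and $V(Z)$, we obtain $\Delta_L(t)=V(Z)\ge(1-t)^2V(L)$.

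Finally, consider the translate of $tT$ in $K$. By maximality, either it is inscribed with three short arcs, and then $\Psi(K)=0$, or two of its vertices are boundary points with opposite normals. In the second case these vertices are $\pm v$, and we take the last expression above as the definition of $\Psi(K)$. Let $w=(w_1,w_2)$ be the third vertex. After an area-preserving linear map, $v=(\ell,0)$, $w_2\le0$, and $K=\{(s,y):|s|\le\ell,\ f(s)\le y\le-f(-s)\}$. The set $K\cap(K-w-v)$ contains $-v$ and $-w$, so it projects onto $[-\ell,-w_1]$. Its section over $s$ has length at most $-f(-s)-f(s+w_1+\ell)+w_2$. This and the corresponding bound for $w-v$ give
$$g_K(w+v)\le-2\int_{w_1}^\ell f+w_2(\ell-w_1),\qquad g_K(w-v)\le-2\int_{-\ell}^{w_1}f+w_2(\ell+w_1).$$
The right sides add up to $V(K)+2\ell w_2=V(K)-2t^2V(T)$. As $g_K(2v)=0$, we have $\Psi(K)\le0$.
\end{proof}

\section{The algorithm for reconstruction from covariograms}\label{algorithm}

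As in \cite{BGK}, the unknown body $K_0$ is centered and contained in $C_0$. The data are
$$Y_{zk}=g_{K_0}(z/k)+X_{zk},\qquad z\in\Z^2,\ \|z\|_\infty\le k.$$
For each fixed $k$ the $X_{zk}$ are independent, with mean zero and variance at most a known number $\sigma^2$. For the other $z\in\Z^2$ we put $Y_{zk}=0$, which is the exact value. Let
$$s_k=k^{-1}\sqrt{\log k}\quad\text{and}\quad r_k=s_k^{2/5}.$$
Heavy tails are handled by truncation, a familiar device; see, for example, \cite{BCL}.

\begin{lem}\label{clip}
Let $Y_1,\dots,Y_m$ be independent with $E(Y_i^2)\le B$. Let $w_1,\dots,w_m$ be real numbers, $v=(\sum w_i^2)^{1/2}$, and $k\ge2$. Let $W_i$ be the point of $[-v/\sqrt{\log k},\,v/\sqrt{\log k}]$ nearest to $w_iY_i$. Then, with probability at least $1-2k^{-10}$,
$$\Bigl|\sum W_i-\sum w_iE(Y_i)\Bigr|\le C(B)\,v\sqrt{\log k}.$$
\end{lem}

\begin{proof}
Assume $v>0$ and put $b=v/\sqrt{\log k}$. Since $E|W_i-w_iY_i|\le Bw_i^2/b$, the total bias is at most $Bv\sqrt{\log k}$. The variables $W_i-E(W_i)$ are bounded by $2b$, and their variances sum to at most $Bv^2$. By Bernstein's inequality, their sum exceeds $Cv\sqrt{\log k}$ in modulus with probability at most $2\exp\bigl(-C^2\log k/(2B+4C/3)\bigr)$.
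\end{proof}

We divide the measurements among the pairwise disjoint cosets
$$\Lambda_0=(1,1)+2\Z^2,\qquad\Lambda_i'=(2^{i-1},0)+2^i\Z^2,\qquad\Lambda_i''=(0,2^{i-1})+2^i\Z^2\qquad(i\ge1).$$
Let $\Lambda$ be one of these, a coset of $2^i\Z^2$, and let $\chi$ be a bounded probability density. For $z\in\Lambda$, let $w_z$ be the integral of $\chi$ over the square of side $2^i/k$ centered at $z/k$. Let $Y_\Lambda(\chi)$ be the truncated sum of the $w_zY_{zk}$, as in Lemma~\ref{clip}. We have $\sum w_z^2\le(2^i/k)^2\|\chi\|_2^2$. Since $g_{K_0}$ is Lipschitz, $\sum w_zg_{K_0}(z/k)$ is within $C2^i/k$ of $\int g_{K_0}\chi$. Therefore
\begin{equation}\label{est}
\Pr\Bigl(\Bigl|Y_\Lambda(\chi)-\int g_{K_0}\chi\Bigr|>C2^is_k\bigl(1+\|\chi\|_2\bigr)\Bigr)\le2k^{-10}.
\end{equation}

Let $G_k=k^{-2}\Z^2\cap[-5,5]^2$. Let $\cT_k(M,h,N)$ be the finite set of test functions (\ref{test}) with $z\in G_k$. A {\em candidate} is a centered convex polygon in $2C_0$ with rational vertices. Whenever a candidate is to be chosen, we take the first suitable one in a fixed enumeration.

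\medskip
\noindent{\bf Algorithm NoisyCovArcs}
\smallskip

{\it Input:} The number $k$, the bound $\sigma$, and the measurements $Y_{zk}$.

{\it Task:} Produce a polygon $P_k$ close to $K_0$ or $-K_0$.

{\it Action:}

1. Choose a candidate $Q$ for which
$$\max_{z\in G_k}\bigl|g_Q(z)-Y_{\Lambda_0}\bigl(\beta_{r_k}(\cdot-z)\bigr)\bigr|$$
is within $r_k$ of its infimum over all candidates.

2. If $\as(Q)>r_k^{1/4}$, put $M=Q$ and $\cF=\cA_{1/m}$, where $m=\lceil2/\as(Q)\rceil$. Otherwise put $M=DQ/2$ and $\cF=\cS_{1/m}$, where $m=\lceil2/V(Q)\rceil$, and use only $o$-symmetric candidates from now on. Let $N=N(\cF)$ and $h_i=2^iAr_k$, where $A=A(\cF,\sigma)\ge1$ is the constant fixed in the proof below. Let $I$ be the largest integer with $h_I\le1/N$.

3. For $i=I,I-1,\dots,1$, do the following.

(a) Choose a candidate $M'$ with $\delta(M,M')<2h_i$ and
$$\Bigl|\int g_{M'}\chi-Y_{\Lambda_i'}(\chi)\Bigr|<\frac{h_i^2}{4N}\quad\text{for all }\chi\in\cT_k(M,h_i,N).$$

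(b) Choose a candidate $L$ with $\delta(M,L)<2h_i$ and
$$\Bigl|\int g_L\chi-Y_{\Lambda_i''}(\chi)\Bigr|<\frac{h_i^2}{4N}\quad\text{for all }\chi\in\cT_k(M',h_i,N).$$

(c) Replace $M$ by $L$.

4. The output $P_k$ is the final $M$. If some choice was impossible, the output is $Q$.

\begin{thm}\label{main}
For each $\alpha>0$ there are $C$ and $k_0$, depending only on $\alpha$ and $\sigma$, such that for all $K_0\in\cA_\alpha\cup\cS_\alpha$ and $k\ge k_0$, the output of Algorithm NoisyCovArcs satisfies
$$\Pr\bigl(\delta_\pm(K_0,P_k)>Cr_k\bigr)\le k^{-2}.$$
Consequently, for every centered convex body $K_0\subset C_0$, almost surely,
$$\delta_\pm(K_0,P_k)=O\bigl(k^{-2/5}(\log k)^{1/5}\bigr).$$
\end{thm}

\begin{proof}
We have $\|\beta_{r_k}\|_2\le C/r_k$ and $s_k\le r_k^{5/2}$. By (\ref{est}) and the Lipschitz property of covariograms,
$$\|g_Q-g_{K_0}\|_\infty\le Cr_k$$
outside an event of probability $O(k^{-6})$. Assume that this bound holds. Then (\ref{DK}) gives $|\as(Q)-\as(K_0)|\le C\sqrt{r_k}$. So for large $k$, Step~2 decides correctly whether $K_0$ is symmetric, we have $K_0\in\cF$, and $m\le4/\alpha+1$. In particular, only finitely many classes $\cF$ can occur. The distribution of the data is unchanged by reflecting $K_0$. Theorem~\ref{stabA} or (\ref{DK}) therefore allows us to assume that initially $\delta(K_0,M)\le1/(2N)<h_I$.

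Suppose that $\delta(K_0,M)\le h_i$ when round $i$ begins. The polygon $M$ is independent of the measurements indexed by $\Lambda_i'$, so (\ref{est}) applies conditionally on the earlier steps. By (\ref{testnorm}), the error bound in (\ref{est}) is at most $C2^is_kh_i^{-1/2}$, where $C$ depends only on $\cF$ and $\sigma$. Since $h_i^{5/2}\ge2^iA^{5/2}s_k$, we can fix $A$ so that this bound is at most $h_i^2/(8N)$. There are $O(k^4)$ tests. So outside an event of probability $O(k^{-6})$, all their errors are at most $h_i^2/(8N)$.

In that case every candidate sufficiently close to $K_0$ meets the conditions in (a), so $M'$ exists. It is within $3h_i$ of $K_0$, and
$$\Bigl|\int(g_{K_0}-g_{M'})\chi\Bigr|\le\frac{3h_i^2}{8N}\quad\text{for }\chi\in\cT_k(M,h_i,N).$$
The integral is Lipschitz in the parameter $z$ of (\ref{test}) and vanishes for $z\notin[-5,5]^2$. As $k^{-2}=o(r_k^2)$, it follows that $|g_{K_0}-g_{M'}|_{M,h_i,N}\le h_i^2/N$ for large $k$.

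The polygon $M'$ is independent of the measurements indexed by $\Lambda_i''$. The same reasoning shows that, outside another event of probability $O(k^{-6})$, the polygon $L$ exists, is within $3h_i$ of $K_0$, and satisfies $|g_{K_0}-g_L|_{M',h_i,N}\le h_i^2/N$. By Theorem~\ref{halving}, $\delta(K_0,L)\le h_{i-1}$.

There are $O(\log k)$ rounds. So $\delta_\pm(K_0,P_k)\le h_0=Ar_k$ outside an event of probability $O(k^{-6}\log k)$. The last assertion follows from the Borel--Cantelli lemma.
\end{proof}

\section{Phase retrieval from the squared modulus and from the modulus}\label{phase}

Fix $0<\gamma<1$ and $0<\kappa<1-\gamma$. In this section we redefine
$$s_k=k^{-\gamma}\sqrt{\log k}\quad\text{and}\quad r_k=s_k^{2/5}+k^{\gamma-1+\kappa}.$$
The sampling design is that of \cite{BGK}. Measurements are taken at $z/k^\gamma$, for one $z$ from each pair $\pm z\in\Z^2$ with $\|z\|_\infty\le k$. For fixed $k$ the errors are again independent, with mean zero and variance at most $\sigma^2$.

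In Problem~2, let $Y_{zk}$ be the measurement of $|\widehat{1_{K_0}}(z/k^\gamma)|^2$, where $\widehat f(\xi)=\int f(x)e^{-ix\cdot\xi}dx$. In Problem~3, following \cite[Section~9]{BGK}, let $Y_{zk}$ be the product of the two independent measurements of $|\widehat{1_{K_0}}(z/k^\gamma)|$. In both cases put $Y_{-z,k}=Y_{zk}$. Then
$$E(Y_{zk})=\widehat{g_{K_0}}(z/k^\gamma)\in[0,1]\quad\text{and}\quad E(Y_{zk}^2)\le(1+\sigma^2)^2.$$

\noindent{\bf Algorithm NoisyModArcs}
\smallskip

{\it Input:} The numbers $k$, $\sigma$, $\gamma$, and $\kappa$, and the quantities $Y_{zk}$.

{\it Task:} Produce a polygon $P_k$ close to $K_0$ or $-K_0$.

{\it Action:} For a coset $\Lambda$ of $2^i\Z^2$ from Section~\ref{algorithm}, put $\ell=2\pi k^\gamma/2^i$ and
$$w_z=\ell^{-2}\operatorname{Re}\widehat\chi(z/k^\gamma),\qquad z\in\Lambda.$$
Note that $\Lambda=-\Lambda$ and $o\notin\Lambda$. Let $Y_\Lambda(\chi)$ be the truncated sum, as in Lemma~\ref{clip}, of the terms $2w_zY_{zk}$, one for each pair $\pm z\in\Lambda$ with $\|z\|_\infty\le k$. Run Algorithm NoisyCovArcs with these statistics and the new $r_k$.

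\begin{thm}\label{mainPR}
In Problems 2 and 3, for each $\alpha>0$ there are $C$ and $k_0$, depending only on $\alpha,\sigma,\gamma,\kappa$, such that for all $K_0\in\cA_\alpha\cup\cS_\alpha$ and $k\ge k_0$, the output of Algorithm NoisyModArcs satisfies
$$\Pr\bigl(\delta_\pm(K_0,P_k)>Cr_k\bigr)\le k^{-2}.$$
Consequently, (\ref{rate2}) holds almost surely for every centered convex body $K_0\subset C_0$.
\end{thm}

\begin{proof}
The proof of Theorem~\ref{main} applies once (\ref{est}) is verified for the cosets and functions used. For these, $2^i\le1/r_k\le k^{2\gamma/5}$. So for large $k$ the square $[-\ell/2,\ell/2]^2$ contains the supports of $g_{K_0}$ and $\chi$. The exponentials with frequencies $z/k^\gamma$, $z\in\Lambda$, form an orthogonal basis on this square. Parseval's identity gives
$$\sum_{z\in\Lambda}w_z\,\widehat{g_{K_0}}(z/k^\gamma)=\int g_{K_0}\chi\quad\text{and}\quad\sum_{z\in\Lambda}w_z^2\le\ell^{-2}\|\chi\|_2^2.$$
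Each $\chi$ is an average of translates of some $\beta_\rho$ with $\rho\ge r_k/N$. Hence $|\widehat\chi(\xi)|\le C_l(\rho|\xi|)^{-l}$ for every $l$. With $R=k^{1-\gamma}$ we have $\rho R\ge k^\kappa/N$. For a sufficiently large fixed $l$ and all large $k$, it follows that
$$\sum_{z\in\Lambda,\ \|z\|_\infty>k}|w_z|\le C_lR^2(\rho R)^{-l}\le s_k.$$
Lemma~\ref{clip} now yields (\ref{est}).
\end{proof}

If $\gamma<5/7$ and $\kappa$ is small, then $r_k\le2s_k^{2/5}$ for large $k$.

\section{Lower bounds}\label{lower}

\begin{lem}\label{examples}
There is an $\alpha>0$ with the following properties.

{\rm(i)} Let $\cF$ be $\cA_\alpha$ or $\cS_\alpha$, and let $l\ge1$. For all small $t>0$ there are $K,L\in\cF$ with $\delta_\pm(K,L)\ge ct$ and $|\widehat{1_K}(\xi)-\widehat{1_L}(\xi)|\le C(t|\xi|)^l$. Moreover, $|g_K-g_L|\le Ct^2$, and $g_K-g_L$ vanishes outside the $Ct$-neighborhood of a bounded number of segments.

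{\rm(ii)} For all small $t>0$ there are centered $K,L\subset C_0$ of area at least $\alpha$ with $\delta_\pm(K,L)\ge ct$. Moreover, $|g_K-g_L|\le Ct^2$, and $g_K-g_L$ vanishes outside a bounded number of discs of radius $Ct$.
\end{lem}

\begin{proof}
(i) Take a finite-dimensional space of smooth functions with compact support in $(0,1)$. For $\psi$ on a small sphere in this space, $(1-s)^2+\psi(s)$ is convex and nonnegative on $[0,1]$. Let $R_\psi$ be the region under its graph. If the dimension is large, the Borsuk--Ulam theorem provides a $\psi$ for which $R_\psi$ and $R_{-\psi}$ have the same moments up to order $l$.

Remove $tR_\psi$, respectively $tR_{-\psi}$, from the right-angled corner of a fixed small right triangle, and take closures. The two convex bodies obtained have a common centroid, which we move to $o$. This gives $K,L\in\cA_\alpha$. For $\cS_\alpha$, make the same changes symmetrically at two opposite corners of $C_0$. In both cases $\delta_\pm(K,L)\ge ct$. The function $1_K-1_L$ is supported in one or two discs of radius $Ct$, and on each its moments up to order $l$ vanish. Taylor's formula gives the bound for the Fourier transforms. By (\ref{diff}), $|g_K-g_L|\le Ct^2$, and $g_K(x)=g_L(x)$ unless one of the discs meets $\partial K+x$ or $\partial L-x$.

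(ii) Let $T_1,\dots,T_4$ be the isosceles right triangles with legs $t$ at successive corners of $C_0/2$. Obtain $K$ by cutting off $T_1$ and $T_2$, and $L$ by cutting off $T_1$ and $T_4$. Then $1_K+1_{-K}=1_L+1_{-L}$ almost everywhere, so
$$g_K-g_L=-(1_K-1_L)*(1_K-1_{-L}).$$
This function has the stated properties. Centering moves the bodies by only $O(t^2)$, so afterwards $\delta_\pm(K,L)\ge ct$.
\end{proof}

In (i) we have $\|g_K-g_L\|_p\le Ct^{2+1/p}$. So the exponents in Theorems~\ref{stabA} and~\ref{stabS} are best possible. In (ii) we have $\|g_K-g_L\|_p\le Ct^{2+2/p}$. So for $p<\infty$ the constant in Theorem~\ref{stabA} cannot depend on the area alone.

In the next theorem, $s_k$ is as in Section~\ref{algorithm} for Problem~1 and as in Section~\ref{phase} for Problem~2.

\begin{thm}\label{lowerthm}
Let the errors be independent standard Gaussian variables, and let $\alpha$ be as in Lemma~\ref{examples}. In each of the following cases there is a $c>0$ such that, for all large $k$ and every estimator $P_k$,
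$$\sup_{K_0\in\cF}\Pr\bigl(\delta_\pm(K_0,P_k)\ge c\rho_k\bigr)\ge\tfrac14k^{-1/2}.$$

{\rm(a)} Problem 1 or 2, $\cF=\cA_\alpha$ or $\cS_\alpha$, and $\rho_k=s_k^{2/5}$.

{\rm(b)} Problem 2 or 3, $\cF=\cA_\alpha$ or $\cS_\alpha$, and $\rho_k=k^{\gamma-1-\kappa}$, for any $\kappa>0$.

{\rm(c)} Problem 1 or 2, $\cF$ the class of centered convex bodies in $C_0$ of area at least $\alpha$, and $\rho_k=s_k^{1/3}$.

If the logarithm is omitted from $s_k$, the right side can be replaced by $1/5$.
\end{thm}

\begin{proof}
We use the two-point method. Let $H$ be the Kullback--Leibler divergence between the laws of the data for $K$ and for $L$. Any test between them has an error probability of at least $e^{-H}/4$; see \cite[Theorem~2.2]{Tsy}. Since $\delta_\pm$ satisfies the triangle inequality, for one of the two bodies the error of $P_k$ is at least $\delta_\pm(K,L)/2$ with at least this probability. Here $H$ is half the sum of the squared differences of the means of the measurements.

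For (a), use Lemma~\ref{examples}(i) with $t=c's_k^{2/5}$. In Problem~1, the support of $g_K-g_L$ contains $O(tk^2)$ grid points, since $t\ge1/k$. So $H\le Ck^2t^5$. In Problem~2, Parseval's identity gives $H\le Ck^{2\gamma}\|g_K-g_L\|_2^2\le Ck^{2\gamma}t^5$. In both cases $H\le\frac12\log k$ if $c'$ is small. If the logarithm is omitted from $s_k$, then $H\le\log(5/4)$ for small $c'$. For (c), argue in the same way with Lemma~\ref{examples}(ii), where $t^6$ replaces $t^5$. For (b), use Lemma~\ref{examples}(i) with $t=\rho_k$. Each of the $O(k^2)$ means changes by $O(k^{-\kappa l})$, so $H\to0$ when $l>1/\kappa$.
\end{proof}

\section{Appendix}\label{appendix}

\subsection{Rates for the difference body}
For $K_0\in\cS_\alpha$ we have $DK_0=2K_0$. Theorem~\ref{lowerthm}(a) therefore shows that $DK_0$ cannot be estimated uniformly on this class at a rate better than $k^{-2/5}$. This should be compared with \cite[Remark~6.6]{BGK}, which states almost sure rates for $DK_0$ with exponents arbitrarily close to $1/2$. That argument applies \cite[Lemma~6.2]{BGK} with a threshold $\delta_k$ tending to zero. The proof of the lemma requires the smoothing bias to be at most half the threshold. It thus appears that the further condition $\ee_k=O(\delta_k)$ on the bandwidth is needed, and the parameters giving exponents near $1/2$ do not satisfy it. We have made no use of those rates.

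\subsection{Open questions}
The constant we obtain in (\ref{half}) is uniform on each $\cA_\alpha$ and each $\cS_\alpha$. Our proof does not control it for nonsymmetric bodies approaching a symmetric one. Correspondingly, we do not know whether the lower bound in Theorem~\ref{lowerthm}(c) is attained. For Problem~3, the exponent in Theorem~\ref{mainPR} is shown to be optimal only when $\gamma\ge5/7$. Finally, the numbers $N(\cF)$ come from a compactness argument and are not explicit, and we make no claim about the cost of the searches in Steps 1 and 3.

\end{document}
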